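\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Hidden slopes of almost all $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

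\begin{abstract}
\noindent
Let $K$ be a finite extension of $\Q_p$, let $L/K$ be an extension of degree $n$, and let $G$ be the Galois group of its normal closure. At most $v_p(n)$ of the wild ramification breaks of $G$ can be read from the ramification polygon of $L/K$. The others are known as hidden slopes. For almost all $L$ of degree $n=hp^{\nu}$, with $h$ fixed and $\nu\ra\infty$, we determine the order of every wild ramification subgroup of $G$ to within a factor $\exp((\log n)^{O(1)})$. There are about $n/(p-1)$ hidden slopes, and they obey an explicit limit law which depends only on $p$.
\end{abstract}

\section{Introduction} \label{intro}

Let $K/\Q_p$ be an extension of finite degree $d$ and ramification index $e_K$. Fix an algebraic closure $\Kbar$, with valuation $v$ normalized by $v(p)=1$. By an extension of $K$ we mean a subfield $F$ of $\Kbar$ containing $K$, and we write $\Gamma_F=\Gal(\Kbar/F)$ and $\Gamma=\Gamma_K$. For $u>0$ let $\Gamma^u$ be the ramification subgroup of $\Gamma$ with upper number $e_Ku$, as in \cite[Ch.\,IV]{cl}. Let $L/K$ have degree $n$, let $G$ be the Galois group of its normal closure, and let $G^u$ be the image of $\Gamma^u$ in $G$. We call $u>0$ a slope of $G$, with multiplicity $\log_p|G^u/G^{u+}|$, if this number is not zero. Thus $\log_p|G^u|$ is the number of slopes which are at least $u$.

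Some of the slopes, at most $v_p(n)$ of them, come from the ramification polygon of an Eisenstein polynomial which defines $L$ over its maximal unramified subextension. In \cite{fam} these are called visible and the rest are called hidden. The filtered group $G$ is the main invariant recorded in the tables of $p$-adic fields \cite{jr,fam}, and the hidden slopes are much harder to find than the visible ones. In this paper we determine how they are distributed for almost all $L$ of large degree. Define
\begin{equation} \label{rho}
\rho(x)=\frac{j(p-1)}{p^{j+1}}\qquad\text{for }j-1<x\le j,\quad j=1,2,3,\dots.
\end{equation}
Fix $h$ prime to $p$, set $n=hp^{\nu}$, and let $s$ be the largest slope of $G$, which is visible. In Theorem~\ref{main} we show that, for a proportion of the extensions of degree $n$ which tends to 1 as $\nu\ra\infty$,
\begin{equation} \label{law}
\left|\,\log_p|G^u|-n\int_0^{s-u}\rho(x)\,dx\,\right|\le\nu^{14}
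\qquad\text{for all }0<u\le s.
\end{equation}
So there are about $n/(p-1)$ slopes, and their counting function is known up to a power of $\log n$. The large visible slopes of these fields are close to $s,s-1,s-2,\dots$, and (\ref{law}) says that the hidden slopes are evenly spaced between consecutive visible ones. The proof locates the subgroups $G^u$ inside an iterated wreath product with the same accuracy. The same law holds for a random Eisenstein polynomial of degree $p^{\nu}$ with maximal discriminant (Corollary~\ref{eis}). We have not tried to optimize the exponent 14.

Greve and Pauli \cite{gp} found $G$ when the ramification polygon has one segment. For the fields considered here the number of segments tends to infinity. Weiss \cite{weiss} studied Galois groups of random $p$-adic polynomials of fixed degree as the residue field grows, a limit in which ramification becomes rare. Ab\'ert and Vir\'ag \cite{av} proved that three random automorphisms of the $p$-adic tree generate a group of full Hausdorff dimension. That is an analog of the estimate $\log_p|G^{0+}|\sim n/(p-1)$, but it has no counterpart to the ramification filtration. We know of no earlier result on the distribution of hidden slopes.

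Our starting point is the work of Krasner \cite{kras} and Keating \cite{keat} on how an Eisenstein polynomial responds when its root is perturbed. We perturb a uniformizer of the normal closure and follow the effect on all the conjugates of $L$ at once. The use of such perturbations to detect $\Gamma^u$ is due to Deligne \cite{del}, Fontaine \cite{fon}, and Abbes and Saito \cite{as}. The idea of moving a uniformizer of a ramified base field, at the cost of a controlled error, occurs in the work of Xiao \cite{xiao}.

Section~\ref{tri} collects facts about iterated wreath products. In Section~\ref{kummer} we estimate iterated differences of conjugates in a tower of Kummer extensions, and in Section~\ref{pert} we convert these estimates into statements about $\Gamma^u$. Section~\ref{random} treats random towers and contains the main theorems. Section~\ref{examples} gives two examples.

\section{Triangular groups and degrees of functions} \label{tri}

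For $m\ge0$ let $\Omega_m=\{0,\dots,p-1\}^m$, with coordinates $y_0,\dots,y_{m-1}$. We identify $\Omega_m$ with $\F_p^m$. Let $W_m$ be the group of permutations $g$ of the form
\[y_j\mapsto y_j+g_j(y_0,\dots,y_{j-1})\qquad(0\le j<m),\]
where $g_j:\Omega_j\ra\F_p$ is arbitrary. This is the iterated wreath product of $m$ groups of order $p$. Let $\sgn_j(g)\in\F_p$ be the sum of the $p^j$ values of $g_j$. The $\sgn_j$ form a basis of $\Hom(W_m,\F_p)$, so a subgroup on which they are linearly independent is equal to $W_m$.

For $0\le t<p^m$ with base $p$ digits $t_j$, and for a function $f$ on $\Omega_m$ with values in a ring, set
\[B_t=\prod_j\binom{y_j}{t_j},\qquad
c_t(f)=(\nabla_0^{t_0}\cdots\nabla_{m-1}^{t_{m-1}}f)(0),\]
where $\nabla_j$ is the forward difference in $y_j$. Then $f=\sum_tc_t(f)B_t$. The degree of $f$ is the largest $t$ with $c_t(f)\ne0$. In characteristic $p$, applying $\nabla_j^{p-1}$ at $y_j=0$ is the same as summing over $y_j$. The filtration by degree goes back to Kaloujnine \cite{kal}.

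\begin{lemma} \label{lower}
(a) Let $f:\Omega_m\ra\F_p$ have degree $t>0$, let $j=v_p(t)$, and let $g\in W_m$. Then $f\circ g-f$ has degree less than $t$, and
\[c_{t-1}(f\circ g-f)=\sgn_j(g)\,c_t(f).\]
(b) The quotient of $\F_p^{\Omega_m}$ by the functions of degree less than $t$ has a filtration by $W_m$-submodules with at most $pm+1$ steps, each isomorphic to $\F_p^{\Omega_l}$ for some $l\le m$.
\end{lemma}

\proof (a) It suffices to treat $f=B_t$. Expand each factor of $B_t\circ g$ as $\sum_i\binom{y_l}{t_l-i}\binom{g_l}{i}$. Consider a term of the product other than $B_t$, and let $l$ be the largest index at which it has $i>0$. This term is a combination of those $B_{t'}$ for which $t'$ has $l$th digit $t_l-i$ and the same higher digits as $t$. So $t'<t$, and $t'=t-1$ is possible only when $l=j$ and $i=1$. In that case the coefficient of $B_{t-1}$ is $c_{p^j-1}(g_j)=\sgn_j(g)$.

(b) The interval $[t,p^m)$ is a disjoint union of at most $pm+1$ intervals $[t',t'+p^l)$ with $p^l\mid t'$. By (a), the map $f\mapsto fB_{t'}$ is a $W_m$-isomorphism from $\F_p^{\Omega_l}$ to the corresponding subquotient. \qed \medskip

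By (a), if no $\sgn_j$ vanishes on $H\le W_m$, then the only $H$-submodule of $\F_p^{\Omega_m}$ of dimension $\tau$ is the space of functions of degree less than $\tau$.

\begin{lemma} \label{width}
Let $H\le W_m$ have index $p^{\lambda}$. Then every $H$-submodule of $\F_p^{\Omega_m}$ is generated by at most $1+(p-1)\lambda m$ elements.
\end{lemma}

\proof If $\lambda=0$ then the submodules form a chain, so they are cyclic. Let $\lambda\ge1$ and use induction on $m$. The subgroup of $H$ which fixes $y_0$ has index at most $p^{\lambda}$ in $W_{m-1}^p$. Its $p$ projections therefore have indices $p^{\lambda_a}$ with $\sum\lambda_a\le\lambda$. A submodule of $(\F_p^{\Omega_{m-1}})^p$ has a filtration whose steps are submodules of the summands. Hence it needs at most $p+(p-1)\lambda(m-1)\le1+(p-1)\lambda m$ generators. \qed

\begin{lemma} \label{sandwich}
Let $A$ be a finite set, and let a group $\Delta$ act on each $\{a\}\times\Omega_m$, $a\in A$, through $W_m$. Let $\sgn_{a,j}$ be the resulting characters of $\Delta$. Suppose that they are all nonzero, and that $\sgn_{a,0}$ and $\sgn_{a',0}$ are linearly independent for $a\ne a'$. Let $M$ be a $\Delta$-submodule of $\bigoplus_{a\in A}\F_p^{\Omega_m}$ whose projections to the summands all have dimension $\tau$. Then $M$ contains every element whose components have degree less than $\tau-2|A|$. In particular,
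\[|A|\tau-2|A|^2\le\dim M\le|A|\tau.\]
\end{lemma}

\proof We may assume $\tau>2|A|$. All components of elements of $M$ have degree less than $\tau$. Fix $a$, and choose $f\in M$ whose $a$-component has degree $\tau-1$. By Lemma~\ref{lower}(a) we can repeatedly replace $f$ by $f\circ g-f$, so that each time the maximal degree drops by exactly one and is still attained at $a$. When the current degree is prime to $p$, we can choose $g$ with $\sgn_{a,0}(g)\ne0$ and $\sgn_{a',0}(g)=0$ for any given $a'\ne a$. From then on the $a'$-component has smaller degree than the $a$-component. After $2|A|$ steps this has been done for every $a'$. So for each $t<\tau-2|A|$ there is an element of $M$ of degree $t$ at $a$ and of smaller degree elsewhere. As $a$ and $t$ vary, these elements span the required space. \qed

\section{Differences in Kummer towers} \label{kummer}

Set $\kappa=p/(p-1)$. Let $E_0\subset E_1\subset\dots\subset E_m$ be a tower of totally ramified cyclic extensions of degree $p$. Here $E_0$ is a complete discretely valued field of characteristic 0, with perfect residue field of characteristic $p$, which contains a primitive $p$th root of unity $\zeta$. Let $e_j$ be the absolute ramification index of $E_j$ and put $v_j=e_jv$. Let $\sigma_j$ generate $\Gal(E_{j+1}/E_j)$, and write the ramification break of this extension as
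\[q_j=\kappa e_j-\ell_j,\qquad\ell_j\ge0.\]
In this section and the next we assume that the breaks are nearly maximal:
\begin{equation} \label{near}
p(\ell_0+\dots+\ell_{m-1})<e_0/4.
\end{equation}

We label the $E_0$-embeddings of $E_m$ by $\Omega_m$. For each embedding of $E_j$ choose one extension $x$ to $E_{j+1}$, and give $x\circ\sigma_j^i$ the label $y_j=i$. The absolute Galois group of $E_0$ then acts through $W_m$. We view $f\in E_m$ as the function $x\mapsto x(f)$ on $\Omega_m$, so that $c_t(f)$ is an integer combination of conjugates of $f$. Put $\mu(t)=\sum_jt_jq_j$.

Fix a uniformizer $\pi$ of $E_m$ and write $f\in E_m^{\times}$ as $\sum_i[f_i]\pi^i$ with Teichm\"uller coefficients. Let $\iota(f)\le\infty$ be the least $i$ prime to $p$ with $f_i\ne0$, and set $\gap(f)=\iota(f)-v_m(f)$.

\begin{prop} \label{diff}
Let $f\in E_m^{\times}$ and $0\le t<p^m$, and put $\ell=p(\ell_0+\dots+\ell_{m-1})$. \\[.1cm]
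(a) We have $v_m(c_t(f))\ge v_m(f)+\mu(t)$. \\[.1cm]
(b) If $\gap(f)+\ell<e_0/2$ then $v_m(c_t(f))\le\iota(f)+\mu(t)+\ell$.
\end{prop}

\proof We use induction on $m$, the case $m=0$ being clear. Write $\sigma=\sigma_{m-1}$, $q=q_{m-1}$, and $t=t'+ip^{m-1}$ with $0\le t'<p^{m-1}$. Then
\begin{equation} \label{peel}
c_t(f)=c_{t'}((\sigma-1)^if),\qquad v_m((\sigma-1)^if)\ge v_m(f)+iq.
\end{equation}
Since $\mu(t')\le\kappa e_{m-1}-\kappa e_0$, we also have
\begin{equation} \label{margin}
(1-1/p)(q-\mu(t'))\ge e_0/2.
\end{equation}
Let $-\pi'$ be the constant term of the minimum polynomial of $\pi$ over $E_{m-1}$. The different of $E_m/E_{m-1}$ has exponent $(p-1)(q+1)$, so $v_m(\pi^p/\pi'-1)\ge(p-1)q$. For $g=\sum[g_k]\pi^k\in E_m$ put $g'=\sum[g_k^p]\pi'^k\in E_{m-1}$. As $(p-1)q\le e_m$, we get
\begin{equation} \label{frob}
v_m(g^p-g')\ge pv_m(g)+(p-1)q.
\end{equation}

(a) Let $\eta\in[0,1]$ be the largest number such that $v_m(c_{t'}(g))\ge v_m(g)+\eta\mu(t')$ for all $g\in E_m$ and all $t'<p^{m-1}$. By (\ref{peel}) it is enough to show that $\eta=1$. On the subset $y_{m-1}=0$ we have $g=\sum_{t'}c_{t'}(g)B_{t'}$. There $g^p-\sum_{t'}c_{t'}(g)^pB_{t'}$ is a sum of terms
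\[p\,c_{k_1}(g)\cdots c_{k_p}(g)\,Q,\]
where $Q$ is an integer-valued polynomial whose degree in each $y_j$ is at most that of $B_{k_1}\cdots B_{k_p}$. If $c_{t'}(Q)\ne0$ then $\mu(t')\le\mu(k_1)+\dots+\mu(k_p)$. We combine this with (\ref{frob}) and the definition of $\eta$, applied to $g^p-g'$, to obtain
\begin{equation} \label{key}
v_m\bigl(c_{t'}(g)^p-c_{t'}(g')\bigr)\ge pv_m(g)+(p-1)q+\eta\mu(t').
\end{equation}
By induction $v_m(c_{t'}(g'))\ge pv_m(g)+p\mu(t')$, and $q\ge\mu(t')$ by (\ref{margin}). Hence the defining inequality for $\eta$ also holds with $(p-1+\eta)/p$ in place of $\eta$. This forces $\eta=1$.

(b) Expanding $\sigma(\pi)^k$ by the binomial theorem shows that for $g\in E_m^{\times}$,
\begin{equation} \label{shift}
v_m((\sigma-1)g)\ge\min\{\iota(g),v_m(g)+q\}+q,
\end{equation}
with equality if $\gap(g)<q$. Now take $g=(\sigma-1)^if$. We claim that
\begin{equation} \label{iota}
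\iota(g)\le\iota(f)+iq+(p-1)\ell_{m-1}.
\end{equation}
The relation $\sigma^p=1$ gives $(\sigma-1)^p\equiv-p(\sigma-1)$ modulo $p(\sigma-1)^2$ in $\Z[\sigma]$. Since $\gap(f)<e_0/2<q$, it follows that $v_m((\sigma-1)^pf)=e_m+\iota(f)+q$. This valuation is at least $v_m((\sigma-1)g)+(p-1-i)q$, and $e_m-(p-1)q=(p-1)\ell_{m-1}$. So by (\ref{shift}) the right side of (\ref{iota}) is an upper bound for $\min\{\iota(g),v_m(g)+q\}$. By (\ref{peel}) and our hypothesis, $v_m(g)+q$ exceeds this bound. This proves (\ref{iota}), and it also gives $\gap(g)\le\gap(f)+p\ell_{m-1}$.

With respect to $\pi'$ we have $v_{m-1}(g')=v_m(g)$ and $\iota(g')=\iota(g)$. So the inductive hypothesis applies to $g'$, and
\[v_{m-1}(c_{t'}(g'))\le\iota(g)+\mu(t')+\ell-p\ell_{m-1}<v_m(g)+\mu(t')+e_0/2.\]
On the other hand, (\ref{key}) with $\eta=1$ and (\ref{margin}) give
\[v_{m-1}\bigl(c_{t'}(g)^p-c_{t'}(g')\bigr)\ge v_m(g)+\mu(t')+e_0/2.\]
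Therefore $v_m(c_t(f))=v_{m-1}(c_{t'}(g)^p)=v_{m-1}(c_{t'}(g'))$, and (b) follows from (\ref{iota}). \qed \medskip

Put $\alpha=\kappa p^{-m}$. Then $e_0/e_m<\alpha$ and $0\le\alpha t-\mu(t)/e_m<\alpha/4$. The proposition therefore gives
\begin{align}
v(c_t(f))&\ge v(f)+\alpha(t-\tfrac12)\quad\text{for all }f, \label{lo} \\
v(c_t(f))&\le v(f)+\alpha(t+\tfrac12)\quad\text{if }\gap(f)\le e_0/4. \label{hi}
\end{align}

\section{Perturbing a uniformizer} \label{pert}

Let $\breve K$ be the completion of the maximal unramified extension of $K$. For a finite extension $F/K$, let $\pi$ be a uniformizer of $F\breve K$ with minimum polynomial $f$ over $\breve K$. Define
\[\delta(F)=v\left(\frac{\pi f'(\pi)}{f(0)}\right),\qquad
\phi_F(w)=\sum_{f(\pi')=0}\min\{w,v(\pi'/\pi-1)\}.\]
The logarithmic different $\delta$ is additive in towers, and $\phi_F$ is the Hasse-Herbrand function in our normalization. Thus if $F/K$ is Galois and $w>0$, the image of $\Gamma^{\phi_F(w)}$ consists of the elements $\gamma$ of the inertia group with $v(\gamma\pi/\pi-1)\ge w$. Note that $\phi_F(w)$ is the minimum of $v(f(X)/f(0))$ on the disc $v(X/\pi-1)\ge w$.

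Let $f=\sum f_iX^i$ be an Eisenstein polynomial over any of our base fields, with root $\pi$. The nonzero terms $if_i\pi^i$ have distinct valuations, and $v(\binom{i}{j})\ge v(i)-v(j)$. Hence for $j\ge1$ the coefficient of $Y^j$ in $f(\pi(1+Y))$ has valuation at least
\begin{equation} \label{taylor}
v(\pi f'(\pi))-v(j)\ \ge\ v(\pi f'(\pi))-\frac{j-1}{p-1}.
\end{equation}
It follows that $v(\pi'/\pi-1)\le1/(p-1)$ for the roots $\pi'\ne\pi$, and that $\phi_F(w)=\delta(F)+w$ for $w\ge1/(p-1)$.

Now let $E_0\subset\dots\subset E_m$ be as in Section~\ref{kummer}, with $E_0/K$ finite. For $\chi\in\Hom(\Gamma_{E_m},\F_p)$ and an embedding $x$ of $E_m$, let $\chi^x(\gamma)=\chi(\tilde x^{-1}\gamma\tilde x)$, where $\tilde x\in\Gamma$ extends $x$. If $\gamma$ fixes all conjugates of $E_m$, let $\Phi_{\chi}(\gamma)$ be the function $x\mapsto\chi^x(\gamma)$ on $\Omega_m$.

\begin{prop} \label{break}
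Suppose $m\ge1$ and $\delta(E_0)\ge2$. Let $0\le t\le\alpha^{-1}-4$ and set
\[u=\delta(E_m)+\kappa-\alpha(t+2).\]
Then $\Gamma^u$ fixes all conjugates of $E_m$. Let $\chi$ be the Kummer character of $z\in E_m^{\times}$. \\[.1cm]
(a) Every function in $\Phi_{\chi}(\Gamma^u)$ has degree at most $t+2$. \\[.1cm]
(b) Suppose $j=v_m(z-1)$ satisfies $0<j\le e_0/(4p)$ and $p\nmid j$. Then $\Phi_{\chi}(\Gamma^u)$ contains a function of degree at least $t$, except possibly for one value of $j$, which does not depend on $z$ or $t$.
\end{prop}

\proof Replacing every field by its compositum with $\breve K$ does not change $\Gamma^u$, so we may assume $K=\breve K$. Put $\epsilon=1-\alpha(t+2)$. Then $\epsilon\ge2\alpha$ and
\[u=\delta(E_m)+\frac1{p-1}+\epsilon.\]
Let $0\le k<p^m$, write $c_k(f)=\sum_xw_xf(x)$ with $w_x\in\Z$, and choose $\beta$ with $\beta^p=\prod_xx(z)^{w_x}$. Let $N$ be the normal closure of $E_m(\beta)$ over $K$, and let $\varpi$ be a uniformizer of $N$ with minimum polynomial $P$. Let $D$ be the disc $v(Z/\varpi-1)\ge\phi_N^{-1}(u)$, and let $v_D$ be the Gauss valuation on analytic functions on $D$. Then $v_D(P)\ge u$, and $\gamma\varpi\in D$ for $\gamma\in\Gamma^u$.

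For $b\in N^{\times}$ choose $g\in Z^i\OO_K[[Z]]^{\times}$, for a suitable $i\in\Z$, with $g(\varpi)=b$. Let $\tilde b$ be the function $g(Z)/b$ on $D$. Two choices differ by a factor in $1+P\,\OO_K[[Z]]$. So $b\mapsto\tilde b$ is well defined and multiplicative modulo functions with $v_D\ge u$. We have $\tilde b(\gamma\varpi)=\gamma b/b$ for $\gamma\in\Gamma^u$.

Suppose $b$ is a uniformizer of a subfield $F$ of $N$, with minimum polynomial $f$ over $K$. Comparing Weierstrass degrees shows that $f(g(Z))$ is $P(Z)$ times a unit. Since $g$ maps $D$ onto the disc $v(X/b-1)\ge v_D(\tilde b-1)$, we get $\phi_F(v_D(\tilde b-1))=u$. Let $\pi$ and $\pi_0$ be uniformizers of $E_m$ and $E_0$, put $\xi=\zeta-1$, and define
\[Y_x=(\widetilde{x(\pi)}-1)/\xi,\qquad T=\tilde{\pi}_0-1.\]
Then $v_D(Y_x)=\epsilon$ and $v_D(T)=u-\delta(E_0)$. In particular $v(\gamma\pi/\pi-1)>1/(p-1)$ for $\gamma\in\Gamma^u$, so the normal subgroup $\Gamma^u$ fixes $E_m$ and its conjugates. Hence
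\begin{equation} \label{root}
\tilde{\beta}(\gamma\varpi)=\gamma\beta/\beta=\zeta^{c_k(\Phi_{\chi}(\gamma))}\qquad(\gamma\in\Gamma^u).
\end{equation}

We now express the motion of all the conjugates of $z$ in terms of the single function $T$. Write $\pi_0=A(\pi)$ with $A\in X^{p^m}\OO_K[[X]]^{\times}$, and set $a=\pi A'(\pi)/\pi_0$. The series $A(X)-\pi_0$ is a unit times the minimum polynomial of $\pi$ over $E_0$. So $v(a)=\delta(E_m)-\delta(E_0)$, and by (\ref{taylor}),
\[H(Y):=\frac{A(\pi(1+\xi Y))-\pi_0}{\xi a\pi_0}\in Y+Y^2\OO_{E_m}[[Y]].\]
Let $H^x$ be the result of applying $x$ to the coefficients of $H$. Since $x$ fixes $\pi_0$ and $\xi$, we have $H^x(Y_x)\equiv T/(\xi x(a))$ modulo functions with $v_D\ge u-v(\xi a)=\delta(E_0)+\epsilon>2$.

Write $z=J(\pi)$, where $J$ is a Laurent series with Teichm\"uller coefficients. Then $\log(J(\pi(1+\xi Y))/z)$ lies in $\xi Y\OO_{E_m}[[Y]]$. Substituting $Y=H^{-1}(T/(\xi a))$ gives a series $\sum_{i\ge1}\theta_iT^i$ with $\theta_i\in E_m$ and
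\[\theta_1=\frac{\pi J'(\pi)}{za},\qquad v_D(\theta_iT^i)\ge\frac1{p-1}+i\epsilon.\]
Modulo functions with $v_D>\kappa$ we thus have $\log\widetilde{x(z)}\equiv\sum_ix(\theta_i)T^i$. Multiplying by $w_x$ and summing gives
\begin{equation} \label{logb}
\log(\tilde{\beta}^p)\equiv\sum_{i\ge1}c_k(\theta_i)T^i,\qquad
v_D(c_k(\theta_i)T^i)\ge\frac1{p-1}+i\epsilon+\alpha(k-\tfrac12),
\end{equation}
where the estimate comes from (\ref{lo}). Also $v_D(\tilde{\beta}^p-1)>1/(p-1)$, so $\tilde{\beta}^p-1$ and $\log(\tilde{\beta}^p)$ differ by a function of larger valuation than either.

(a) If $k\ge t+3$ then (\ref{logb}) gives $v_D(\tilde{\beta}^p-1)>\kappa$. The binomial series then provides a $p$th root of $\tilde{\beta}^p$ on $D$. It equals $\tilde{\beta}$, since the analytic functions on $D$ form a domain and both roots take the value 1 at $\varpi$. Hence $v_D(\tilde{\beta}-1)>v(\xi)$, and (\ref{root}) shows that $c_k\circ\Phi_{\chi}$ vanishes on $\Gamma^u$.

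(b) We first bound $\gap(\theta_1)$. For $f=\sum[f_i]\pi^i$ let $\bar f=\sum f_iX^i$, a Laurent series over the residue field, and let ord denote the order of such a series. Put $\Lambda=X\bar z'/\bar z$. Then $\mathrm{ord}(\Lambda)=j$ and $\Lambda\equiv\bar a\bar{\theta}_1\pmod{X^{e_m}}$. As a logarithmic derivative, $\Lambda$ is fixed by the Cartier operator $C(\sum f_iX^i)=\sum f_{pi}^{1/p}X^i$. Suppose $\gap(\theta_1)>(p-1)j$. Then $\Lambda\equiv\bar aU^p\pmod{X^{pj+1}}$ for some Laurent series $U$, and applying $C$ gives $\Lambda\equiv C(\bar a)U\pmod{X^{j+1}}$. Taking orders and eliminating $\mathrm{ord}(U)$, we find
\begin{equation} \label{except}
(p-1)j=p\,\mathrm{ord}(C(\bar a))-\mathrm{ord}(\bar a).
\end{equation}
This holds for at most one $j$. For all other $j$ we have $\gap(\theta_1)\le(p-1)j\le e_0/4$.

Take $k=t$. Since $j/e_m<\alpha/2$, it follows from (\ref{hi}) that
\[v_D(c_t(\theta_1)T)\le\frac1{p-1}+\epsilon+\alpha(t+1)=\kappa-\alpha.\]
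The terms of (\ref{logb}) with $i\ge2$ have larger valuation, because $\epsilon\ge2\alpha$. So $v_D(\tilde{\beta}^p-1)<\kappa$. This forces $v_D(\tilde{\beta}-1)<1/(p-1)$, and therefore $c_t(\theta_1)T$ agrees with $(\tilde{\beta}-1)^p$ up to a function of larger valuation. After scaling, the reduction of $T$ is then the $p$th power of a polynomial. Hence the number of zeros of $T$ in $D$ is divisible by $p$.

These zeros are simple roots of $P$, and $\varpi$ is one of them. So $D$ contains a second root of $P$, which means that $\Gamma^u$ acts nontrivially on $N$. Since $\Gamma^u$ is normal and fixes $E_m$, it does not fix $\beta$. By (\ref{root}), $c_t\circ\Phi_{\chi}$ is nonzero on $\Gamma^u$. \qed

\section{Random towers} \label{random}

We use Krasner's count of extensions \cite{count}, in the form recalled in \cite[\S3]{monge}. A field of degree $D$ over $\Q_p$ has
\begin{equation} \label{krasner}
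e\sum_{i=0}^{v_p(e)}p^i\bigl(p^{\varepsilon(i)Def}-p^{\varepsilon(i-1)Def}\bigr)
\end{equation}
extensions with ramification index $e$ and residue degree $f$. Here $\varepsilon(i)=p^{-1}+\dots+p^{-i}$, $\varepsilon(0)=0$ and $\varepsilon(-1)=-\infty$. In particular, it has $p^{D+2}-p^2+p+1$ extensions of degree $p$. We also use local duality and the local Euler characteristic formula \cite[II.5]{gc}.

Fix a finite extension $L_0/K$. Form a tower $L_0\subset L_1\subset\cdots$ by choosing $L_{j+1}$ uniformly among the extensions of $L_j$ of degree $p$, and put $n_j=[L_j:K]$. All towers of a given length $r$ are equally likely. Through Theorem~\ref{tower}, implied constants depend only on $L_0/K$, and $r$ is large.

Let $F_0$ be the maximal abelian extension of $L_0$ of exponent dividing $p-1$. It has degree $(p-1)^2$ and contains $\zeta$, and $F_j=L_jF_0$ is the corresponding extension of $L_j$. A solvable transitive group of degree $p$ is affine. So $L_{j+1}$ determines a character $\omega_j:\Gal(F_0/L_0)\ra\F_p^{\times}$ and a line in $H^1(L_j,\omega_j)$. Every line occurs, and the number of extensions giving it depends only on $\omega_j$. We may therefore assume that, given $\omega_j$ and the earlier steps, the line is spanned by a uniformly chosen nonzero class $\chi_j$. We have
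\[dn_j\le\dim H^1(L_j,\omega_j)\le dn_j+2.\]
Restriction identifies this space with an eigenspace for $\Gal(F_j/L_j)$ in $\Hom(\Gamma_{F_j},\F_p)\cong F_j^{\times}/F_j^{\times p}$. The character $\chi_j$ cuts out $F_{j+1}$, and we define $\sigma_j$ by $\chi_j(\sigma_j)=1$.

For every $\omega$ the kernel of $H^1(L_j,\omega)\ra H^1(L_{j+1},\omega)$ has dimension at most 1, since a nonzero class in it spans the line attached to $L_{j+1}$. By duality, corestriction from $L_i$ to $L_k$ has a cokernel of dimension at most $i-k$. Let $\mathcal{B}\subset H^1(L_k,\omega_i)$ be a subspace determined by $\omega_i$ and the earlier steps. Conditionally on these we get
\begin{equation} \label{prob}
\mathrm{Prob}(\cores_{L_i/L_k}\chi_i\in\mathcal{B})\le p^{\,i-k-\mathrm{codim}\,\mathcal{B}}.
\end{equation}
Every probability below is estimated by summing bounds of this form.

Let $R_j\le\Gamma$ be the subgroup which fixes all conjugates of $F_j$, let $G_j=\Gamma/R_j$, and let $X_j$ be the set of $K$-embeddings of $L_j$. The kernel of the action of $G_j$ on $X_j$ has order prime to $p$. We extend each element of $X_0$ to $F_0$, so that the elements of $X_j$ become embeddings of $F_j$. For $c\le j$, the labeling of Section~\ref{kummer} identifies $X_j$ with $X_c\times\Omega_{j-c}$, and $R_c$ acts on each fiber through $W_{j-c}$. The formula for the transfer shows that the characters of $R_c$ attached to the fiber over $a\in X_c$ are
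\begin{equation} \label{sgn}
\sgn_{a,i-c}=(\cores_{L_i/L_c}\chi_i)^a\qquad(c\le i<j).
\end{equation}
The map $\gamma\mapsto(\chi_j^x(\gamma))_{x\in X_j}$ embeds $R_j/R_{j+1}$ in $\F_p^{X_j}$ as an $R_0$-module.

\begin{lemma} \label{full}
Let $c\le r$ satisfy $n_c\ge6r$. With probability at least $1-rp^{-r}$, the group $R_c$ acts on every fiber of $X_r\ra X_c$ as the full group $W_{r-c}$.
\end{lemma}

\proof By conjugation it suffices to treat the fiber over the inclusion of $L_c$. Kov\'acs and Praeger \cite{kp} showed that an abelian quotient of a $p$-group of permutations of $n$ points has order at most $p^{n/p}$. Applying this to a Sylow subgroup of $\Gamma_{L_c}/R_c$ gives
\begin{equation} \label{kernel}
\dim\ker\bigl(H^1(L_c,\omega)\ra\Hom(R_c,\F_p)\bigr)\le n_c/2.
\end{equation}
So at step $i$, the classes whose restriction to $R_c$ lies in the span of the earlier characters (\ref{sgn}) form a subspace of codimension at least $n_c/2-r\ge2r$. By (\ref{prob}), the characters (\ref{sgn}) are linearly independent with the stated probability. \qed

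\begin{lemma} \label{few}
There is a constant $C$ such that the following holds with probability tending to 1. For all $i\le r$ and all subgroups $H,N$ of $G_i$ with $H$ normalizing $N$,
\[\dim\Hom(N,\F_p)^H\le Cr^3(1+\log_p[G_i:H]).\]
\end{lemma}

\proof By taking preimages we may assume $i=r$. Let $c$ be least with $n_c\ge6r$, and assume the conclusion of Lemma~\ref{full}. Put $\lambda=\log_p[G_r:H]$ and $H'=H\cap(R_c/R_r)$. On each fiber $H'$ acts through a subgroup of index at most $p^{\lambda}$. Filter $N$ by its intersections with $R_j/R_r$ for $c\le j\le r$. The top quotient embeds in $G_c$, whose Sylow $p$-subgroups have order $p^{O(r)}$. Each of the other quotients is an $H'$-submodule of some $\F_p^{X_j}$. By Lemma~\ref{width} it is generated by at most $n_c(1+(p-1)\lambda r)$ elements. Adding these bounds proves the lemma. \qed

\begin{lemma} \label{separate}
With probability tending to 1, the characters $\chi_r^x$ of $R_r$, for $x\in X_r$, are pairwise linearly independent.
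\end{lemma}

\proof Write $R=R_r$ and $\omega=\omega_r$, and assume the conclusion of Lemma~\ref{few}. By (\ref{kernel}) and (\ref{prob}) we may ignore the case $\chi_r|_R=0$. If two of the conjugates are proportional, then the line spanned by $\chi_r|_R$ is stable under a group $B\le\Gamma$ which has $\Gamma_{L_r}$ as a maximal subgroup. Thus $\chi_r|_R\in H^1(R,\omega)^B$ for some extension of $\omega$ to $B$. There are $O(n_r)$ choices for $B$ and this extension. Fix one, and let $\mathcal{B}$ be the space of $\chi\in H^1(L_r,\omega)$ with $\chi|_R\in H^1(R,\omega)^B$.

Let $A\supset R$ be the subgroup of $\ker\omega$ which acts trivially on $B/\Gamma_{L_r}$. Since $B$ acts on this set as a primitive solvable group, hence as an affine group, $\lambda=\log_2[\Gamma:A]$ is $O(r^2)$. For $\chi\in\mathcal{B}$ and $g\in B$, the class $(g-1)\chi|_A$ lies in $\Hom(A/R,\F_p)$, which has dimension $O(r^5)$. The group $B/A$ has at most $\lambda$ generators. So $\chi|_A\in H^1(A,\omega)^B$ for all $\chi$ in a subspace of $\mathcal{B}$ of codimension $O(r^7)$. By inflation and restriction, this subspace has dimension at most
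\[\dim H^1(\Gamma_{L_r}/A,\omega)+\dim H^1(B,\omega)+\dim H^2(B/A,\omega).\]
The middle term is at most $dn_r/2+2$. The other two are $O(\lambda^2)$, because a $p$-group of order at most $2^{\lambda}$ has a presentation with $O(\lambda^2)$ generators and relations. Thus $\mathcal{B}$ has codimension at least $dn_r/2-O(r^7)$, and we conclude by (\ref{prob}). \qed \medskip

We can now prove the limit law for towers.

\begin{theorem} \label{tower}
Let $n=n_r$, let $G$ be the Galois group of the normal closure of $L_r/K$, and let $s$ be its largest slope. Outside an event whose probability tends to 0 as $r\ra\infty$, the following holds whenever $L_r/L_0$ is totally ramified. Uniformly for $0<u\le s$,
\[\log_p|G^u|=n\int_0^{s-u}\rho(x)\,dx+O(r^{13}),\]
and $\log_p|G^{0+}|=n/(p-1)+O(r^{13})$.
\end{theorem}

\proof We only consider towers in which every step is ramified. Let $e_j=p^je_0$ be the absolute ramification index of $F_j$, and let $\kappa e_j-\ell_j$ be the break of $F_{j+1}/F_j$. Let $b$ be least with $p^b\ge r^6$. Then $n_b$ and $e_b$ have order of magnitude $r^6$.

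Say that a class in $H^1(L_k,\omega)$ has level $j$, where $p\nmid j$ and $0<j<\kappa e_k$, if it is the Kummer character of some $z\in F_k$ with $v_k(z-1)=j$. Such a character has break $\kappa e_k-j$. For these $j$, the $j$th graded piece of the unit filtration of $F_k$ is also a graded piece of $F_k^{\times}/F_k^{\times p}$. By the normal basis theorem it contains every character of $\Gal(F_k/L_k)$ with the appropriate restriction to inertia. So $H^1(L_k,\omega)$ has a class of level $j$ for all such $j$ in one residue class modulo $p-1$. Hence
\begin{equation} \label{levels}
\text{at least $J/p-p$ levels $j\le J$ occur in $H^1(L_k,\omega)$, if $J<\kappa e_k$.}
\end{equation}
A nonzero combination of classes with distinct levels has one of those levels.

By (\ref{levels}) with $J=r$ and (\ref{prob}) with $i=k$, we may assume that $\ell_j\le r$ for $b-3\le j<r$. Then each tower $F_b\subset\dots\subset F_k$ satisfies (\ref{near}). Since $\delta(F_{j+1})=\delta(F_j)+1-\ell_j/(\kappa e_j)$, we have $\delta(F_b)\ge2$. Put $S_k=\delta(F_k)+\kappa$. By (\ref{taylor}) the slopes of $G_{r-1}$ are at most $S_{r-1}-1$, and the last step of the tower contributes the slope $\phi_{F_{r-1}}(\kappa-\ell_{r-1}/e_{r-1})$. So $s=S_{r-1}-\ell_{r-1}/e_{r-1}$, and
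\begin{equation} \label{Sk}
S_k=s-(r-1-k)+O(r/e_k)\qquad(b\le k<r).
\end{equation}

We may also assume the conclusions of Lemma~\ref{full} with $c=b$, of Lemma~\ref{few}, and of Lemma~\ref{separate} with $b$ in place of $r$. For $b\le i<r$ let $M_i^u$ be the image of $\Gamma^u\cap R_i$ in $\F_p^{X_i}$. Since $\Gamma^u\cap R_i$ is normal in $\Gamma$, the projections of $M_i^u$ to the fibers over $X_b$ have a common dimension $\tau_i(u)$. By (\ref{sgn}), Lemma~\ref{sandwich} applies with $\Delta=R_b$. Since $G^u\cong G_r^u$ and $\log_p|G_b^u|=O(n_b)$, we get
\begin{equation} \label{sum}
\log_p|G^u|=\sum_{i=b}^{r-1}n_b\tau_i(u)+O(rn_b^2).
\end{equation}

It remains to compute $\tau_i$. We use the fiber over the inclusion of $L_b$. Put $N_k=p^{k-b}$. For $b<k\le i$ and $0\le t\le N_k-N_{k-1}-4$ set
\[u_{k,t}=S_k-\frac{t+2}{N_k-N_{k-1}}.\]
This is the number $u$ of Proposition~\ref{break} for the tower $F_b\subset\dots\subset F_k$. We claim that, outside an event of probability tending to 0,
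\begin{equation} \label{claim}
N_i-N_k+t+1\le\tau_i(u_{k,t})\le N_i-N_k+t+3
\end{equation}
for all such $i,k,t$. Write $u=u_{k,t}$ and $\psi=\cores_{L_i/L_k}\chi_i$. For $\gamma\in R_i$, the function $\Phi_{\psi}(\gamma)$ is obtained from $\Phi_{\chi_i}(\gamma)$ by summing over the last $i-k$ coordinates. Therefore
\begin{equation} \label{top}
c_{N_i-N_k+t'}(\Phi_{\chi_i}(\gamma))=c_{t'}(\Phi_{\psi}(\gamma))\qquad(0\le t'<N_k).
\end{equation}
The upper bound in (\ref{claim}) now follows from Proposition~\ref{break}(a).

For the lower bound we must pass from $\Gamma^u$ to $\Gamma^u\cap R_i$. Let $Q$ be the quotient of $\F_p^{\Omega_{k-b}}$ by the functions of degree less than $t$. Let $\mathcal{B}$ be the space of $\chi\in H^1(L_k,\omega_i)$ for which $\Phi_{\chi}(\Gamma^u\cap R_i)$ maps to zero in $Q$. By (\ref{top}) the lower bound holds unless $\psi\in\mathcal{B}$. By (\ref{levels}) and Proposition~\ref{break}(b), there is a subspace $\mathcal{Y}\subset H^1(L_k,\omega_i)$ of dimension at least $e_b/(4p^2)-p-1$ such that $\Phi_{\chi}:\Gamma^u\ra Q$ is nonzero for every nonzero $\chi\in\mathcal{Y}$. Hence
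\[\mathcal{B}\cap\mathcal{Y}\hookrightarrow\Hom_{\Gamma_{F_b}}(G_i^u,Q).\]
By Lemma~\ref{lower}(b) and Frobenius reciprocity, the dimension of the right side is at most a sum of $O(r)$ terms $\dim\Hom(G_i^u,\F_p)^{\Gamma_{F_l}}$ with $b\le l\le k$. Each term is $O(r^4)$ by Lemma~\ref{few}. Thus
\[\mathrm{codim}\,\mathcal{B}\ge r^6/(4p^2)-O(r^5).\]
The space $\mathcal{B}$ and the hypotheses used for this bound depend only on $\omega_i$ and the earlier steps. So (\ref{prob}) applies, and summing over the at most $r^2p^r$ triples $(i,k,t)$ proves the claim.

Let $\Theta$ be the increasing piecewise linear function with vertices $\Theta(s-(r-1-k))=N_k$ for $k\in\Z$. Since $r/e_k\le1/N_k$, it follows from (\ref{Sk}) that $\Theta(u_{k,t})=N_k-t+O(1)$. So (\ref{claim}) gives
\begin{equation} \label{tau}
\tau_i(u)=\max\{N_i-\Theta(u),0\}+O(1)
\end{equation}
at the points $u_{k,t}$. Both $\tau_i$ and $\max\{N_i-\Theta,0\}$ are nonincreasing with values in $[0,N_i]$, and the numbers $N_i-N_k+t$ leave gaps of length $O(1)$ in this interval. Hence (\ref{tau}) holds for all $u>0$. We substitute it in (\ref{sum}), and put $n_i=n_0p^i$ also for $i<0$, to get
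\[\log_p|G^u|=\sum_{-\infty<i<r}\max\{n_i-n_b\Theta(u),0\}+O(r^{13}).\]
View this sum as a function of $x=s-u$. It vanishes at $x=0$. For $j-1<x<j$ it has exactly $j$ nonzero terms, each with derivative $n(p^{-j}-p^{-j-1})$. So it equals $n\int_0^x\rho$. Finally, for $u$ near 0 we have $\Theta(u)\le1$ by (\ref{Sk}), and the sum is $n/(p-1)+O(rn_b)$. \qed \medskip

To pass from towers to fields we show that most fields lie at the top of a long tower.

\begin{theorem} \label{main}
Fix a finite extension $K/\Q_p$ and a positive integer $h$ prime to $p$, and let $n=hp^{\nu}$. For an extension $L/K$ of degree $n$, let $G$ be the Galois group of its normal closure and let $s$ be the largest slope of $G$. As $\nu\ra\infty$, the proportion of $L$ for which both
\[\sup_{0<u\le s}\left|\,\log_p|G^u|-n\int_0^{s-u}\rho(x)\,dx\,\right|
\quad\text{and}\quad
\left|\,\log_p|G^{0+}|-\frac{n}{p-1}\right|\]
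are at most $\nu^{14}$ tends to 1.
\end{theorem}

\proof In this proof implied constants depend only on $K$ and $h$. Let $\NN(n')$ be the number of extensions of $K$ of degree $n'$. If the prime-to-$p$ part of $n'$ divides $h$, then (\ref{krasner}) shows that $\NN(n')$ has order of magnitude $n'^2p^{dn'/(p-1)}$. Let $n'=hp^j\le n$. A field of degree $n'$ is the base of at most
\begin{equation} \label{chains}
\prod_{i=j}^{\nu-1}p^{dhp^i+2}=(n/n')^2p^{d(n-n')/(p-1)}=O(\NN(n)/\NN(n'))
\end{equation}
towers with steps of degree $p$ which end in degree $n$.

Next we count the fields $L$ of degree $n'$ which have a maximal subextension $L'$ with $m=[L:L']\ne p$. Since $\Gamma$ is prosolvable, $m$ is a prime power. If $p\nmid m$ then each $L'$ has at most $m^2$ extensions of degree $m$. Suppose $m=p^a$ with $a\ge2$. Then $L$ is determined by an irreducible representation of $\Gamma_{L'}$ on $\F_p^a$ together with a 1-cocycle. The representation is tame and the tame quotient of $\Gamma_{L'}$ has two generators, so there are at most $p^{2a^2}$ representations. By the Euler characteristic formula each has at most $p^{a(dn'/m+2)}$ cocycles. We multiply by $\NN(n'/m)$, sum over $m$, and use $1+a(p-1)\le\frac34p^a$. The total is at most
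\[p^{\frac34dn'/(p-1)+O(\log^2n')}=O(\NN(n')/n').\]
In particular this bounds the number of fields of degree $n'$ with no subextension of index $p$.

Fix $n_0=hp^{\nu_0}$. Given $L$ of degree $n$, pass repeatedly to a subextension of index $p$. By the last estimate and (\ref{chains}), this process can be continued down to degree $n_0$ for all but $O(\NN(n)/n_0)$ fields. There are $O(\NN(n))$ towers from degree $n_0$ to degree $n$, and a proportion $O(1/n_0)$ of them have an unramified step. Apply Theorem~\ref{tower} to each of the finitely many fields $L_0$ of degree $n_0$. It shows that only $o(\NN(n))$ of the other towers end in a field which violates our bounds. So the upper limit of the proportion of such fields is $O(1/n_0)$. Since $\nu_0$ is arbitrary, the theorem follows. \qed

\begin{cor} \label{eis}
Choose $f$ according to Haar measure among the Eisenstein polynomials over $K$ of degree $n=p^{\nu}$ whose discriminant has the largest possible valuation. With probability tending to 1 as $\nu\ra\infty$, the Galois group of $f$ satisfies the bounds of Theorem~\ref{main}.
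\end{cor}

\proof The condition says that a root $\pi$ of $f$ generates a field $L$ with $\delta(L)=\nu$. By Serre's computation \cite{mass} of the measure of the set of Eisenstein polynomials defining a given extension, a random root of $f$ generates each such $L$ with equal probability. The coefficient of $Y^{p^i}$ in $f(\pi(1+Y))/f(0)$ has valuation $\nu-i$, and by (\ref{taylor}) these coefficients give the vertices of the ramification polygon. So $L$ is the top of a tower of $\nu$ extensions of degree $p$, each with maximal discriminant. This tower is unique, because the polygon of $L/L_j$ shows that the conjugates of $\pi$ over $L_j$ are the $p^{\nu-j}$ roots of $f$ closest to $\pi$. Conversely, every such tower ends in a field with $\delta=\nu$.

A field of degree $D$ over $\Q_p$ has $p^{D+1}$ extensions of degree $p$ with maximal discriminant, namely those generated by $p$th roots of uniformizers. They form at least a fraction $1/p$ of all its extensions of degree $p$. Choosing each step among them therefore multiplies the bound (\ref{prob}) by at most $p$, and the proof of Theorem~\ref{tower} goes through with $L_0=K$. \qed

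\section{Two examples} \label{examples}

We take $K=\Q_2$. The first example spells out the limit law and shows that it does not hold for every field. The second applies Proposition~\ref{break} to an explicit polynomial.

\begin{example} \normalfont
For almost every extension of $\Q_2$ of degree $n=2^{\nu}$, the wild inertia subgroup of $G$ has order $2^{n+O(\nu^{14})}$. The slopes are distributed as follows, and they are asymptotically uniform within each interval:
\[\begin{array}{|c|c|c|c|c|c|}
\hline
s-u&(0,1]&(1,2]&(2,3]&(3,4]&(j-1,j] \\
\hline
\text{limiting proportion}\rule{0cm}{.45cm}&1/4&1/4&3/16&1/8&j/2^{j+1} \\
\hline
\end{array}\]
The average of the slopes, counted with multiplicity, is $s-5/2+o(1)$. The polynomial $X^n-2$ has the same ramification polygon as the polynomials in Corollary~\ref{eis}. Its splitting field has degree at most $n^2/2$, so it has fewer than $2\nu$ slopes. \qed
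\end{example}

\begin{example} \normalfont
Let $m\ge4$ and $n=2^{m+4}$, and consider the Eisenstein polynomial
\[f(X)=(X^2+2X)^{n/2}-2.\]
Put $E_j=\Q_2(2^{1/2^{j+3}})$ and $\pi=2^{1/2^{m+3}}$. Then $-1+\sqrt{1+\pi}$ is a root of $f$. We have $\ell_j=0$, $e_0=8$, $\delta(E_j)=j+3$ and $\alpha=32/n$. Taking $A(X)=X^{2^m}$ gives $a=2^m$, so the exceptional value in (\ref{except}) is $j=0$. Hence Proposition~\ref{break} applies to $z=1+\pi$. Put $u_t=m+5-\alpha(t+2)$. The largest degree of a function in $\Phi_{\chi}(\Gamma^{u_t})$ lies between $t$ and $t+2$. So the Galois group of $f$ has a slope in $[u_{t+3},u_t)$ for each $t$ with $0\le t\le n/32-7$. In particular it has at least $n/96-2$ distinct slopes between $m+4$ and $m+5$. \qed
\end{example}

\end{document}
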